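\documentclass[a4paper,oneside]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\numberwithin{equation}{section}

\begin{document}

\title{Homotopy and diffeomorphism types of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two compact connected Lie groups which are homotopy equivalent
at every prime are diffeomorphic, provided that each simple factor is repeated
often enough in comparison with the rank of the fundamental group. For cyclic
fundamental groups only the unitary factors need to be repeated. Without any
hypothesis, the two groups become diffeomorphic after multiplication by a
$1$--connected Lie group. This factor cannot always be cancelled: there are
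arbitrarily large families of compact Lie groups with the same localizations
and the same integral cohomology ring, no two of which are homotopy equivalent.

\begin{description}
\item[2020 Mathematics Subject Classification:] 57T10, 55P60, 22E15
\item[Key words and phrases:] Lie groups; Diffeomorphism, Genus, Cancellation
\end{description}
\end{abstract}

\section{Introduction}

All Lie groups in this paper are compact and connected. We write $X_{(p)}$ for
the localization of a nilpotent space $X$ at a prime $p$, and $A_p$ for the
$p$--primary part of a finite abelian group $A$. Two Lie groups $G,H$ have the
same \textsl{genus} if $G_{(p)}\simeq H_{(p)}$ for all $p$. Homotopy equivalent
groups have the same genus.

Duan's computation of the cohomology of Lie groups starts from the
diffeomorphism
\begin{equation}\label{split}
G\cong G'\times T^k ,
\end{equation}
where $G'$ is the semi--simple part of $G$ and $T^k$ is a torus
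\cite[Theorem 1.2]{D}. It leaves open when two semi--simple groups are
diffeomorphic, and how much of the answer is visible in cohomology or in
homotopy. A simple or $1$--connected Lie group is determined up to isomorphism
by its homotopy type \cite{BB,Sch}. For central products this fails, as the
diffeomorphism $SO(4)\cong SO(3)\times SU(2)$ shows. The natural question is
therefore:

\begin{quote}
\textsl{Are homotopy equivalent Lie groups diffeomorphic?}
\end{quote}

\noindent We do not settle it for all groups. We answer it affirmatively in a
stable range, and for all groups after one stabilization, and in both cases
equality of the genus is enough.

Let $G_0$ be the universal cover of $G'$, and regard $\pi(G):=\pi_1(G')$ as a
subgroup of the center $\cZ(G_0)$. By a \textsl{factor} of $G$ we mean an
isomorphism type $K$ of simple factors of $G_0$. Let $R_K$ be the ring of
endomorphisms of $\cZ(K)$ generated by the automorphisms of $K$. These rings
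are listed below, where $\tau$ comes from conjugation by a reflection.

\begin{center}
\textbf{Table 1.1.} The centers $\cZ(K)$ and the rings $R_K$

\smallskip
\begin{tabular}{l|l|l}
\hline\hline
$K$ & $\cZ(K)$ & $R_K$\\ \hline
$SU(n)$ & $\Z_n$ & $\Z_n$\\
$Sp(n)$, $Spin(2n+1)$, $E_7$ & $\Z_2$ & $\Z_2$\\
$E_6$ & $\Z_3$ & $\Z_3$\\
$Spin(4n+2)$ & $\Z_4$ & $\Z_4$\\
$Spin(4n)$, $n\geq3$ & $\Z_2\oplus\Z_2$ & $\F_2[\tau]/(\tau^2-1)$\\
$Spin(8)$ & $\Z_2\oplus\Z_2$ & $M_2(\F_2)$\\
$G_2$, $F_4$, $E_8$ & $0$ & $0$\\ \hline\hline
\end{tabular}
\end{center}

\noindent Our invariant is the set $A_K(G)$ of all
$\chi\in\Hom(\pi(G),\cZ(K))$ for which there is a continuous map $s:G_0\to K$
with
\[
s(ax)=\chi(a)s(x),\qquad a\in\pi(G),\ x\in G_0 .
\]
It classifies Lie groups up to stable diffeomorphism.

\head{Theorem 1.1.} \textsl{For two Lie groups $G$ and $H$ the following are
equivalent.}
\begin{enumerate}\slshape
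\item[i)] $G$ and $H$ have the same genus.
\item[ii)] $G$ and $H$ are locally isomorphic, and some isomorphism
$\pi(G)\cong\pi(H)$ identifies $A_K(G)$ with $A_K(H)$ for every factor $K$.
\item[iii)] $G\times G_0$ is diffeomorphic to $H\times G_0$.
\item[iv)] $G\times W\simeq H\times W$ for some $1$--connected finite complex
$W$.
\end{enumerate}

The main result tells when the factor $G_0$ in iii) can be cancelled. For a
factor $K$ of $G$ let $m_K$ be its multiplicity in $G_0$, and put
\begin{equation}\label{rank}
r_K=\max\{\dim_{\F_p}\pi(G)\otimes\F_p\ :\ p \text{ divides } |\cZ(K)|\},
\end{equation}
with $r_K=0$ if $\cZ(K)=0$. Call $K$ \textsl{critical} if $K=SU(n)$ and
\[
e_K:=\gcd(n,\text{ the exponent of }\pi(G))\notin\{1,2,3,4,6\}.
\]

\head{Theorem 1.2.} \textsl{Assume that $m_K\geq r_K$ for every factor $K$ of
$G$, and that $m_K>r_K$ for every critical factor. Then every Lie group in the
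genus of $G$ is diffeomorphic to $G$. In particular, so is every Lie group
homotopy equivalent to $G$.}

\bigskip

If $\pi(G)$ is cyclic the first hypothesis holds automatically, and the second
can be weakened. Let $\varphi$ be Euler's function.

\head{Theorem 1.3.} \textsl{Assume that $\pi(G)$ is cyclic, and let $S$ be the
set of critical factors of multiplicity one. The Lie groups in the genus of
$G$ fall into at most $\prod_{K\in S}(\varphi(e_K)/2)$ diffeomorphism types.
If $|S|\leq1$ they are all diffeomorphic to $G$.}

\bigskip

For instance, the homotopy type of $G$ determines its diffeomorphism type among
Lie groups if $\pi(G)$ is cyclic of order $2,3,4$ or $6$, or if $\pi(G)$ is
cyclic of any order and $G$ has at most one factor of the form $SU(n)$ with
$n\geq5$.

The condition $|S|\leq 1$ cannot be relaxed to $|S|\leq2$, nor can the strict
inequality be dropped from Theorem 1.2. Fix a prime $p\geq5$, let $N=p^a$ with
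$a\geq2p^2$, and let $\zeta=e^{2\pi i/p^2}$. For $u$ prime to $p$ set
\begin{equation}\label{Gu}
G_u=[SU(N)\times SU(p)]/\langle(\zeta I_N,\zeta^{pu}I_p)\rangle .
\end{equation}

\head{Theorem 1.4.} \textsl{The groups $G_u$ all have the same genus and
isomorphic integral cohomology rings, and the products $G_u\times SU(p)$ are
all diffeomorphic. However, $G_u$ and $G_v$ are homotopy equivalent if and only
if $u\equiv\pm v \bmod p$.}

\bigskip

Thus the integral cohomology ring and the actions of all the Steenrod algebras,
whose determination is the goal of \cite{D}, do not determine the homotopy type
of a Lie group.

To compute $A_K(G)$ is a problem of unstable homotopy theory, and the proofs of
Theorems 1.1--1.3 avoid it. An equivariant map $s$ from the other simple
factors of $G_0$ to the first one gives a diffeomorphism
$(x,y)\mapsto(s(y)x,y)$. The difficulty is that the maps supplied by a homotopy
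equivalence depend on $x$ as well. We remove this dependence by a topological
form of Nakayama's lemma, after which the classification becomes linear algebra
over the rings $R_K$. No surgery is involved.

Section 2 develops the invariant and the diffeomorphisms just mentioned.
Section 3 proves the Nakayama lemma. Theorems 1.1--1.3 are established in
Section 4, which ends with historical remarks, and Theorem 1.4 in Section 5.

\section{Central actions and equivariant maps}

\subsection{The modules $A_K$}

Let $\pi$ be a finite abelian group. A \textsl{system} over $\pi$ is a sequence
$\xi=(\xi_1,\dots,\xi_l)$ of homomorphisms $\xi_i:\pi\to\cZ(K_i)$, where the
$K_i$ are $1$--connected simple Lie groups. It defines the $\pi$--manifold
\[
X_\xi=K_1\times\dots\times K_l,\qquad
a\cdot(x_1,\dots,x_l)=(\xi_1(a)x_1,\dots,\xi_l(a)x_l).
\]
The group $\pi/\ker\xi$ acts freely, and $X_\xi/\pi$ is a semi--simple Lie
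group. We call $\xi$ \textsl{faithful} if $\ker\xi=0$. Every $G'$ arises from a
faithful system over $\pi(G)$. The system obtained by deleting the $i$th entry
is denoted by $\xi^{(i)}$.

A continuous map $s:X_\xi\to K$ \textsl{has character}
$\chi\in\Hom(\pi,\cZ(K))$ if $s(a\cdot x)=\chi(a)s(x)$. Let $A_K(\xi)$ be the
set of characters that occur. Characters are written additively, and $\chi_p$
is the $p$--primary component of $\chi$.

An element $\chi\in A_K(\xi)$ vanishes on $\ker\xi$. Conversely, a homomorphism
$\chi$ which vanishes on $\ker\xi$ defines a principal $K$--bundle
\begin{equation}\label{bundle}
(X_\xi\times K)/\pi\longrightarrow X_\xi/\pi ,
\end{equation}
whose sections are the maps with character $\chi$. If $\xi$ is faithful this
bundle is classified by the composition
\begin{equation}\label{class}
c_\chi:X_\xi/\pi\longrightarrow B\pi\overset{B\chi}{\longrightarrow}
B\cZ(K)\longrightarrow BK .
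\end{equation}

\head{Lemma 2.1.} \textsl{$A_K(\xi)$ is an $R_K$--submodule of
$\Hom(\pi,\cZ(K))$ that contains every $\xi_i$ with $K_i=K$. Each of its
elements is the character of a smooth map.}

\head{Proof.} The pointwise product of maps with characters $\chi$ and $\chi'$
has character $\chi+\chi'$. Composition with an automorphism $\sigma$ of $K$
changes $\chi$ to $\sigma\chi$. The $i$th projection has character $\xi_i$.
Finally, the smooth bundle (\ref{bundle}) has a smooth section if it has a
continuous one.\ $\square$

\subsection{Localization}

We use the following result \cite[Theorem II.5.3]{HMR}: a map from a connected
finite complex to a $1$--connected space $Z$ of finite type is null--homotopic
if its composition with $Z\to Z_{(q)}$ is so for every prime $q$.

\head{Lemma 2.2.} \textsl{i) Let $\xi$ be faithful and let $\chi$ have
$p$--power order. Then $\chi\in A_K(\xi)$ if and only if the localization of
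$c_\chi$ at $p$ is null--homotopic.}

\textsl{ii) For any system $\xi$, restriction to $\pi_p$ identifies
$A_K(\xi)_p$ with $A_K(\xi|\pi_p)$.}

\head{Proof.} i) We have $\chi\in A_K(\xi)$ exactly when $c_\chi$ is
null--homotopic. The map $c_\chi$ factors through the classifying space of a
$p$--group, so it is null--homotopic at every prime $q\neq p$.

ii) Dividing by $\ker\xi$ we may assume that $\xi$ is faithful. The covering
$X_\xi/\pi_p\to X_\xi/\pi$ is a homomorphism of Lie groups whose kernel has
order prime to $p$, hence is an equivalence at $p$. It pulls $c_\chi$ back to
$c_{\chi|\pi_p}$. Now apply i) to both groups.\ $\square$

\subsection{Moves}

\head{Lemma 2.3.} \textsl{The following changes of a system $\xi$ preserve the
$\pi$--manifold $X_\xi$ up to equivariant diffeomorphism.}
\begin{enumerate}\slshape
\item[a)] Replace $\xi_i$ by $\xi_i+\mu$, where $\mu\in A_{K_i}(\xi^{(i)})$.
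\item[b)] Replace $\xi_i$ by $-\xi_i$, or by $\sigma\xi_i$ with $\sigma$ an
automorphism of $K_i$.
\end{enumerate}

\noindent\textbf{Proof.} Write $X_\xi=K_i\times X_{\xi^{(i)}}$. For a) take a
smooth map $s:X_{\xi^{(i)}}\to K_i$ with character $\mu$, and use
$(x,y)\mapsto(s(y)x,y)$. For b) use $x\mapsto x^{-1}$ or
$x\mapsto\sigma(x)$.\ $\square$

\bigskip

We call these changes \textsl{moves}. They preserve faithfulness, the
diffeomorphism type of $X_\xi/\pi$, and all the modules $A_K(\xi)$. By Lemma
2.1 they include the \textsl{elementary operations}
\begin{equation}\label{elem}
\xi_i\mapsto\xi_i+\rho\,\xi_j,\qquad i\neq j,\quad K_i=K_j=K,\quad\rho\in R_K .
\end{equation}

\section{A Nakayama lemma for equivariant maps}

\subsection{Nilpotent self--maps}

A self--map of $K$ is called \textsl{$p$--nilpotent} if one of its iterates
induces zero on $\pi_i(K)\otimes\F_p$ for all $i$.

Let $K\neq Spin(8)$. By Table 1.1 the ring $R_K$ is the product of local rings
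$(R_K)_p$, one for each prime $p$ dividing $|\cZ(K)|$. Each of these is a
quotient of a discrete valuation ring and has residue field $\F_p$. Its maximal
ideal is generated by
\[
\varpi=1+\tau\ \text{ if }K=Spin(4n),\ n\geq 3;\qquad
\varpi=p\ \text{ otherwise.}
\]
Define $w:K\to K$ by $w(x)=x\,\tau(x)^{-1}$ in the first case and by $w(x)=x^p$
in the second. Then $w(zx)=\varpi(z)w(x)$ for $z\in\cZ(K)$.

\head{Lemma 3.1.} \textsl{For every self--map $\theta$ of $K$ the composition
$w\circ\theta$ is $p$--nilpotent.}

\head{Proof.} The $p$th power map induces multiplication by $p$ on homotopy
groups, which settles the second case.

In the first case $\tau$ fixes $Spin(4n-1)$. Hence $w=j\circ q$, where
$q:K\to S^{4n-1}$ is the bundle projection and $j:S^{4n-1}\to K$. Since
$n\geq3$ the sphere $S^{4n-1}$ is not parallelizable \cite{BM}, so the image of
$q_*$ in $\pi_{4n-1}(S^{4n-1})$ is $2\Z$. Thus $q\theta j$ has even degree, and
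\[
(w\theta)^3=j\circ(q\theta j)^2\circ q\theta
\]
factors through a self--map of $S^{4n-1}$ of some degree $4d$. Let $\iota$ be
the class of the identity of the sphere, and put $\beta=2d\iota$. The Whitehead
product $[\beta,\beta]$ is zero, because $2[\iota,\iota]=0$ on an odd sphere.
Hilton's distributivity formula \cite{H} therefore gives
$(\beta+\beta)\circ\alpha=2(\beta\circ\alpha)$ for every
$\alpha\in\pi_i(S^{4n-1})$. So $(w\theta)^3$ induces zero on
$\pi_i(K)\otimes\F_2$.\ $\square$

\head{Lemma 3.2.} \textsl{A $p$--nilpotent self--map $f$ of $K$ cannot commute
with translation by a central element of order $p$.}

\head{Proof.} The ring $H^*(K;\mathbb{Q})$ is an exterior algebra on odd
generators, and its indecomposables are dual to $\pi_*(K)\otimes\mathbb{Q}$.
The Lefschetz number of $f$ is thus
\[
\det(1-f_*\mid\pi_*(K)/\mathrm{torsion})\equiv1\bmod p .
\]
On the other hand, an equivariant self--map of a finite free $\Z_p$--complex
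has Lefschetz number divisible by $p$. Indeed, the cellular chains are free
over the group ring, and the trace over $\Z$ of an endomorphism of such a
module is a multiple of $p$.\ $\square$

\subsection{Sections from self--maps}

\head{Lemma 3.3.} \textsl{Let $P\to B$ be a principal $K$--bundle over a
connected finite complex, whose structure group reduces to $\cZ(K)_p$. If $P$
has a self--map $F$ over $B$ which is $p$--nilpotent on a fiber, then $P$ has a
section.}

\head{Proof.} We construct sections over the skeleta $B^n$ by induction. There
is one over $B^2$, as $K$ is $1$--connected. A section $\sigma$ over $B^n$ has
an obstruction class
\[
o(\sigma)\in H^{n+1}(B;\pi_n(K)),
\]
with untwisted coefficients because $K$ is connected. If it vanishes there is a
section over $B^{n+1}$. For any self--map $E$ of $P$ over $B$ one has
$o(E\sigma)=E_*o(\sigma)$, where $E_*$ is the induced endomorphism of
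$\pi_n(K)$.

The class $o(\sigma)$ has finite order. To see this, pass to a finite cover
over which $P$ is trivial. There $\sigma$ is a map to $K$, and its obstruction
class is induced from a $k$--invariant of $K$. The latter has finite order,
since $K$ is rationally a product of Eilenberg--MacLane spaces. The claim
follows by transfer.

Choose $e\equiv1\bmod|\cZ(K)_p|$ which annihilates the part of $o(\sigma)$ of
order prime to $p$. The map $x\mapsto x^e$ commutes with translation by
$\cZ(K)_p$, and so defines a self--map $E$ of $P$ over $B$. The class
$o(E\sigma)=e\cdot o(\sigma)$ is killed by some power $p^b$.

Next choose $c$ such that $p^c\pi_n(K)$ has no $p$--torsion. By
$p$--nilpotence the image of $F_*^m$ lies in $p^{b+c}\pi_n(K)$ for $m$ large.
Then $F_*^m=p^b\phi$ for an endomorphism $\phi$ of $\pi_n(K)$. Consequently
$o(F^mE\sigma)=0$.\ $\square$

\head{Theorem 3.4.} \textsl{Let $\xi$ be a system with $K_1=K\neq Spin(8)$, and
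let $p$ divide $|\cZ(K)|$. If $(\xi_1)_p\in\varpi A_K(\xi)$, then}
\begin{equation}\label{nak}
A_K(\xi)_p=A_K(\xi^{(1)})_p .
\end{equation}

\noindent\textbf{Proof.} By Lemma 2.2 ii) we may assume that $\pi$ is a
$p$--group. Write $X_\xi=K\times Y$ with $Y=X_{\xi^{(1)}}$. By hypothesis
$\xi_1=\varpi\mu$, where $\mu$ is the character of a map $s:K\times Y\to K$.
Then
\[
F(x,y)=(w(s(x,y)),\,y)
\]
is an equivariant self--map of $X_\xi$ over $Y$. By Lemma 3.1 it is
$p$--nilpotent on each fiber.

Let $\pi_0$ be the kernel of the action on $Y$. On each fiber $F$ commutes with
translation by the $p$--group $\xi_1(\pi_0)$. Lemma 3.2 shows that
$\xi_1(\pi_0)=0$. So $\pi/\pi_0$ acts on $X_\xi$ and acts freely on $Y$, and
\[
X_\xi/\pi\longrightarrow Y/\pi
\]
is a principal $K$--bundle as in Lemma 3.3. The map $F$ descends to it, so it
has a section. In other words there is an equivariant map $Y\to X_\xi$.
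Composition with this map gives $A_K(\xi)\subseteq A_K(\xi^{(1)})$. Composition
with the projection $X_\xi\to Y$ gives the opposite inclusion.\ $\square$

\section{The classification}

\subsection{Stable diffeomorphism}

Two further results are quoted.
\begin{enumerate}
\item[(A)] Two $1$--connected Lie groups with isomorphic homotopy groups are
isomorphic \cite{Bo}.
\item[(B)] If $\Lambda$ is a finite ring and $\Lambda a+\Lambda c=\Lambda$,
then $a+ec$ is a unit for some $e\in\Lambda$ \cite[Lemma 6.4]{Ba}.
\end{enumerate}

\noindent\textbf{Proof of Theorem 1.1.} Each of the four conditions implies
that the tori in (\ref{split}) have the same dimension for $G$ and $H$.
Moreover $G'$ is the homotopy fiber of
$G\to K(\pi_1(G)/\mathrm{torsion},1)$, a description which is compatible with
localization and with multiplication by $W$. So we may assume that $G$ and $H$
are semi--simple.

\smallskip
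i) $\Rightarrow$ ii). The homotopy groups of $G$ and $H$ are finitely generated
and have isomorphic localizations. Hence they are isomorphic, and
$G_0\cong H_0$ by (A). An equivalence $f_p:G_{(p)}\to H_{(p)}$ induces an
isomorphism $\alpha_p:\pi(G)_p\to\pi(H)_p$. Let $\alpha$ be the sum of the
$\alpha_p$. If $\chi\in\Hom(\pi(H),\cZ(K))$ has $p$--power order, then
(\ref{class}) shows that
\[
(c_\chi)_{(p)}\circ f_p\simeq(c_{\chi\alpha})_{(p)} .
\]
By Lemma 2.2 i), $\alpha$ identifies $A_K(G)_p$ with $A_K(H)_p$ for every $p$.

\smallskip
iv) $\Rightarrow$ ii). Finitely generated abelian groups can be cancelled from
direct sums, so (A) applies again. A map $c_\chi$ is null--homotopic on $G$ if
and only if it is so on $G\times W$. Therefore the isomorphism of fundamental
groups induced by the equivalence identifies the modules $A_K$.

\smallskip
Under condition ii) we can write
\begin{equation}\label{setup}
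G=X_\xi/\pi,\qquad H=X_\eta/\pi,\qquad A_K(\xi)=A_K(\eta)
\ \text{ for all factors }K,
\end{equation}
where $\xi$ and $\eta$ are faithful systems over one group $\pi$, with the same
$K_1,\dots,K_l$. In particular $\eta_i\in A_{K_i}(\xi)$ and
$\xi_i\in A_{K_i}(\eta)$.

\smallskip
ii) $\Rightarrow$ iii). Moves of type a) carry the system $(\xi,0)$ of length
$2l$ to $(\xi,\eta)$, and then to $(0,\eta)$. The quotients belonging to the
first and last of these are $G\times G_0$ and $G_0\times H$.

\smallskip
ii) $\Rightarrow$ i). There are equivariant maps $g:X_\xi\to X_\eta$ and
$h:X_\eta\to X_\xi$, which we regard as self--maps of $G_0$. The map
$c(x)=x^{-1}h(g(x))$ is constant on the orbits of $X_\xi$. Hence for every
self--map $e$ of $G_0$ the formula
\[
f_e(x)=g(x)\,e(c(x))
\]
defines an equivariant map $X_\xi\to X_\eta$.

Fix $p$, let $d=\dim G_0$, and let
$V=\bigoplus_{i\leq d}\pi_i(G_0)\otimes\F_p$. The endomorphisms of $V$ induced
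by self--maps of $G_0$ form a finite ring $\Lambda$, with addition given by the
pointwise product. In this ring $h_*g_*-c_*=1$. By (B) we can choose $e$ so
that $(f_e)_*=g_*+e_*c_*$ is a unit. Then $f_e$ is surjective, and so
bijective, on the finitely generated modules $\pi_i(G_0)\otimes\Z_{(p)}$ for
$i\leq d$. By Whitehead's theorem it is surjective, and so bijective, on
$H_i(G_0;\Z_{(p)})$ for $i\leq d$. Thus $f_e$ is an equivalence at $p$. The
same holds for the map $G\to H$ which it covers, since that map is bijective on
$\pi_1$.

\smallskip
The implication iii) $\Rightarrow$ iv) is trivial.\ $\square$

\subsection{Saturated systems}

A system $\xi$ is \textsl{saturated at} $K$ if its entries of type $K$ generate
the $R_K$--module $A_K(\xi)$. The numbers $m_K$ and $r_K$ are defined for a
system as in (\ref{rank}), with $\pi$ in place of $\pi(G)$.

\head{Lemma 4.1.} \textsl{Let $K\neq Spin(8)$ and $m_K\geq r_K$. Then $\xi$ can
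be made saturated at $K$ by moves on its entries of type $K$.}

\head{Proof.} Let these entries be $\xi_1,\dots,\xi_m$, where $m=m_K$, and let
$A=A_K(\xi)$. Fix a prime $p$ dividing $|\cZ(K)|$. The module $\cZ(K)$ is free
of rank one over $R_K$, so evaluation on generators of $\pi_p$ embeds $A_p$ in
a free $(R_K)_p$--module of rank $r_K$. As $(R_K)_p$ is a quotient of a
discrete valuation ring,
\begin{equation}\label{gens}
A_p\text{ is generated by }r_K\text{ elements.}
\end{equation}
Hence the $\F_p$--vector space $V=A/\varpi A$ has dimension at most $m$.

Suppose that the images of $\xi_1,\dots,\xi_m$ span a proper subspace $U$ of
$V$. They are then linearly dependent. After renumbering, and subtracting from
$\xi_1$ a linear combination of $(\xi_2)_p,\dots,(\xi_m)_p$, we have
$(\xi_1)_p\in\varpi A$, while $\xi_2,\dots,\xi_m$ span $U$. Choose $\mu\in A_p$
whose image is not in $U$. By Theorem 3.4 we have $\mu\in A_K(\xi^{(1)})$. So
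replacing $\xi_1$ by $\xi_1+\mu$ is a move, and it enlarges $U$.

After finitely many steps the entries span $V$, so their $p$--primary
components generate $A_p$. The moves used have changed neither $A$ nor the
components of the entries at other primes. We can therefore treat the primes
one after another.\ $\square$

\head{Lemma 4.2.} \textsl{Let $R$ be a finite commutative ring, and let
$(\xi_1,\dots,\xi_m)$ and $(\eta_1,\dots,\eta_m)$ both generate an $R$--module
$A$. Elementary operations carry the first tuple to
$(\rho\eta_1,\eta_2,\dots,\eta_m)$ for some unit $\rho$. If $A$ can be
generated by $m-1$ elements one may take $\rho=1$.}

\head{Proof.} The ring $R$ is a product of local rings. Over a local ring, a
surjection from a free module of rank $m$ onto $A$ is the sum of a projective
cover and a zero map. So any two such surjections differ by an automorphism of
the free module, and our tuples differ by a matrix in $GL_m(R)$. By Gaussian
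elimination in each local factor, this matrix is the product of
$\mathrm{diag}(\rho,1,\dots,1)$ and elementary matrices. For the last
assertion, compare both tuples with a generating tuple whose first entry is
zero.\ $\square$

\head{Proposition 4.3.} \textsl{Let $\xi,\eta$ be as in (\ref{setup}), and let
$K$ be a factor with $m_K\geq r_K$. If $K$ is not critical, or if $m_K>r_K$,
then moves on the entries of type $K$ of the two systems make these entries
equal.}

\head{Proof.} Put $m=m_K$ and $A=A_K(\xi)=A_K(\eta)$.

\smallskip\noindent\textbf{Case 1.} $K\neq Spin(8)$. By Lemmas 4.1 and 4.2 we
can arrange that the entries agree, apart from a unit $\rho\in R_K$ in one of
them. If $m>r_K$ then $A$ is generated by $m-1$ elements, by (\ref{gens}), and
we may take $\rho=1$. If $K$ is not critical, Table 1.1 shows that $\rho$ acts
on $A$ as $\pm1$ or as $\tau$. For $K=SU(n)$ this is because $e_KA=0$ and the
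only units modulo $e_K$ are $\pm1$. A move of type b) removes $\rho$.

\smallskip\noindent\textbf{Case 2.} $K=Spin(8)$. Since $A$ is a module over
$M_2(\F_2)$ it has the form $A_0\oplus A_0$, where
$A_0\subseteq\Hom(\pi,\F_2)$ has dimension at most $r_K\leq m$. The entries of
type $K$ in either system amount to $2m$ elements of $A_0$. The operations
(\ref{elem}) and the moves of type b) generate the action of $GL_{2m}(\F_2)$ on
these elements.

If they span a proper subspace of $A_0$, its dimension is at most
$m-1\leq2m-2$, so we can arrange that $\xi_1=0$. Then $A_K(\xi^{(1)})=A$, and a
move of type a) enlarges the span. Eventually the $2m$ elements span $A_0$ in
both systems. Two spanning tuples differ by an element of
$GL_{2m}(\F_2)$.\ $\square$

\subsection{Cancellation}

\noindent\textbf{Proof of Theorem 1.2.} Let $H$ be in the genus of $G$. By
Theorem 1.1 and (\ref{split}) we may assume that both groups are semi--simple
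and presented as in (\ref{setup}). Apply Proposition 4.3 to each factor in
turn. This is legitimate, because the moves for one factor change neither the
other entries nor any of the modules $A_K$. At the end the two systems are
equal. By Lemma 2.3, $G$ and $H$ are diffeomorphic.\ $\square$

\head{Proof of Theorem 1.3.} Start again from (\ref{setup}). Now
$r_K\leq1\leq m_K$ for all factors $K$. Use Lemma 4.1 to saturate $\xi$, once
and for all, at every $K\in S$, and do the same for $\eta$. If $K_i=K\in S$,
then $\eta_i=\rho_K\xi_i$ for a unit $\rho_K$ modulo $e_K$, whose sign can be
changed by a move. Proposition 4.3 applies to all factors outside $S$. It
follows that two groups in the genus with the same classes
$\rho_K\in\Z_{e_K}^{\times}/\{\pm1\}$ are diffeomorphic. This gives the bound.

Suppose that $S=\{K\}$. Since $e_K$ divides $|\pi|$, there is an integer $k$
prime to $|\pi|$ with $k\rho_K\equiv1\bmod e_K$. The system $k\eta$ has the
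same quotient and the same modules as $\eta$, and for it $\rho_K=1$. Hence $H$
is diffeomorphic to $G$.\ $\square$

\subsection{Historical remarks}

Baum and Browder \cite{BB} showed that homotopy equivalent simple Lie groups
are isomorphic. Scheerer \cite{Sch} showed that homotopy equivalent Lie groups
are locally isomorphic, and Boekholt \cite{Bo} that the homotopy groups suffice
for this. The present results concern what remains, namely the position of the
subgroup $\pi(G)$ in the center of $G_0$.

The passage from $(\xi,0)$ to $(0,\eta)$ in Section 4.1 is the fiber product
argument of Hilton and Roitberg \cite{HR}. In their celebrated example a Lie
group, $Sp(2)$, has the genus of an $H$--space which is not a Lie group. In
Theorem 1.4 all the spaces are Lie groups. The relation between the genus and
cancellation up to homotopy was developed by Mislin, Zabrodsky and Wilkerson
\cite{M,Z,W}, and Theorem 1.1 is a smooth counterpart of their results.

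Changes of coordinates of the form (\ref{elem}) are classical. Popov \cite{P}
used such word maps to produce non--isomorphic semi--simple algebraic groups
with isomorphic underlying varieties. The formulation of Theorem 1.2 is
modelled on the cancellation theorem of Bass \cite{Ba}.

Two cases of the question in the Introduction are not covered here. The first
is that of a factor with $m_K<r_K$, for which Lemma 4.1 is unavailable. The
second is that of critical factors with $m_K=r_K$, beyond Theorem 1.3. In the
second case Theorem 1.4 shows that a proof would have to use more than the
genus.

\section{The groups $[SU(N)\times SU(p)]/\Z_{p^2}$}

This section proves Theorem 1.4. Let $\pi$ be the group of $p^2$th roots of
unity and $\lambda:\pi\to S^1$ the inclusion. The group $G_u$ of (\ref{Gu})
belongs to the system $(\lambda,pu\lambda)$ on $SU(N)\times SU(p)$.

\subsection{Common invariants}

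On $SU(N)\times SU(p)\times SU(p)$ the elementary operations
\[
(\lambda,pu\lambda,0)\ \longmapsto\ (\lambda,pu\lambda,pv\lambda)\
\longmapsto\ (\lambda,0,pv\lambda)
\]
give a diffeomorphism $G_u\times SU(p)\cong G_v\times SU(p)$. By Theorem 1.1
the groups $G_u$ have the same genus. A move of type b) gives a diffeomorphism
$G_u\cong G_{-u}$.

Let $B=SU(N)/\pi$, and let $\omega\in H^2(B;\Z)$ be the first Chern class of
$\lambda$, so that $p^2\omega=0$. The principal $SU(p)$--bundle $G_u\to B$ has
Chern classes $\binom pj(pu\omega)^j=0$, $2\leq j\leq p$. Hence the exterior
generators of $H^*(SU(p);\Z)$ extend over $G_u$. Their extensions have square
zero, since $H^*(G_u;\Z)$ has no $2$--torsion. The Leray--Hirsch theorem gives
a ring isomorphism
\[
H^*(G_u;\Z)\cong H^*(B;\Z)\otimes H^*(SU(p);\Z),
\]
whose right hand side is independent of $u$.

\subsection{Degrees of a homotopy equivalence}

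Suppose that $G_u\to G_v$ is a homotopy equivalence. It induces the $k$th power
map on $\pi$ for some $k$ prime to $p$. It lifts to a self--equivalence
$f=(f_1,f_2)$ of $SU(N)\times SU(p)$ whose components have the characters
$k\lambda$ and $pkv\lambda$.

Let $y_j\in H^{2j-1}(SU(n);\Z)$ be the primitive generator that transgresses to
the universal Chern class $c_j$. Define integers $a_j,b,d$ by the following
congruences modulo decomposables:
\[
f_1(-,1)^*y_j\equiv a_jy_j,\qquad f_2(-,1)^*y_p\equiv b\,y_p,\qquad
f_2(1,-)^*y_p\equiv d\,y_p .
\]

\head{Lemma 5.1.} \textsl{$k\equiv\pm1$ and $d\equiv\pm1$ modulo $p$.}

\head{Proof.} The map $f^*$ is invertible on the integral indecomposables. In
degree $2j-1$ with $p<j\leq N$ these have rank one, so $a_j=\pm1$.

The subgroup $C\subset\pi$ of order $p$ acts trivially on $SU(p)$. Hence
$f_1(-,1)$ induces a self--map of the Borel fibration of $SU(N)$ over $BC$,
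covering the $k$th power map. In the mod $p$ spectral sequence of this
fibration, $y_j$ transgresses to $\binom Nj\omega^j$. As $N$ is a power of $p$
this class is zero for $j<N$, and it is $\omega^N\neq0$ for $j=N$. Naturality
of the first nonzero differential gives $a_N\equiv k^N\equiv k\bmod p$. This
proves the first congruence.

Modulo $p$ one has $\mathcal{P}^1y_p=-y_{2p-1}$ on $SU(N)$, and
$\mathcal{P}^1y_p=0$ on $SU(p)$ \cite{MT}. Since $\mathcal{P}^1$ preserves
decomposables, it follows that $a_p\equiv a_{2p-1}=\pm1$ and $b\equiv0$ modulo
$p$. The determinant of $f^*$ on the indecomposables of degree $2p-1$ is
$\pm1$, and it is now seen to be congruent to $a_pd$. Thus
$d\equiv\pm1$.\ $\square$

\subsection{An Euler class in $K$--theory}

For the lens space $L^m(n)=S^{2m+1}/\Z_n$, with $\ell$ the line bundle of the
standard character, one has \cite{At}
\begin{equation}\label{lens}
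K^0(L^m(n))=\Z[\ell]/\langle\ell^n-1,\ (\ell-1)^{m+1}\rangle .
\end{equation}
The reduced group has order $n^m$.

\head{Lemma 5.2.} \textsl{There are maps $g:S^{2p^2+1}\to SU(N)$ and
$h:S^{2p-1}\to SU(p)$ that commute with scalar multiplication by the $p^2$th
and by the $p$th roots of unity, respectively.}

\head{Proof.} On $L^{p^2}(p^2)$ we have $N(\ell-1)=0$, because the reduced
group has order $p^{2p^2}$. On $L^{p-1}(p)$ we have $(\ell-1)^p=0$, so that
$\ell^p-1$ is $p(\ell-1)$ times a unit, and $p(\ell-1)=0$. The bundles $N\ell$
and $p\ell$ are therefore stably trivial. Each has real rank greater than the
dimension of its base, and so is trivial. Unitary trivializations are
equivariant maps to $U(N)$ and $U(p)$. Their determinants are invariant, and we
divide the last column by the determinant.\ $\square$

\head{Lemma 5.3.} $kv\equiv du\bmod p$.

\head{Proof.} Let $q:SU(p)\to S^{2p-1}$ be the projection onto the last column.
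The equivariant map $qh$ has Lefschetz number divisible by $p$, hence degree
$1$ modulo $p$. Consider
\[
\phi:S^{2p^2+1}\times S^{2p-1}\to S^{2p-1},\qquad
\phi(x,y)=q\,f_2(g(x),h(y)).
\]
The map $q^*$ takes a generator to $\pm y_p$, and $h^*$ kills decomposables. So
$\phi$ has degree $d\cdot\deg(qh)\equiv d$ in the variable $y$. By equivariance
it defines a map over $L^{p^2}(p^2)$ from the sphere bundle of $p\,\ell^{pu}$
to that of $p\,\ell^{pkv}$.

Extend this map radially to the Thom spaces. It pulls the $K$--theory Thom
class of the second bundle back to $\delta$ times that of the first, where
$\delta\in K^0(L^{p^2}(p^2))$ has augmentation congruent to $d$ modulo $p$.
Restriction to the zero section gives
\begin{equation}\label{euler}
(1-\ell^{pkv})^p=\delta\cdot(1-\ell^{pu})^p .
\end{equation}
By (\ref{lens}), $\ell\mapsto\zeta$ defines a ring map to
$\Z[\zeta]/(1-\zeta)^{p^2+1}$. The element $t=(1-\zeta^p)^p$ has
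$(1-\zeta)$--adic valuation $p^2$. In the quotient ring it is therefore
nonzero, and is annihilated by $1-\zeta$ and by $p$. In particular
$(1-\zeta^{pc})^p=c^pt=ct$ for every integer $c$. Equation (\ref{euler})
becomes $kv\,t=du\,t$.\ $\square$

\head{Proof of Theorem 1.4.} If $G_u\simeq G_v$, Lemmas 5.1 and 5.3 give
$v\equiv\pm u\bmod p$. All the other assertions were proved in Section
5.1.\ $\square$

\begin{thebibliography}{99}
\bibitem{At} M. F. Atiyah, $K$--theory, Benjamin, New York, 1967.

\bibitem{Ba} H. Bass, $K$--theory and stable algebra, Publ. Math. IH\'ES
22 (1964), 5--60.

\bibitem{BB} P. F. Baum, W. Browder, The cohomology of quotients of classical
groups, Topology 3 (1965), 305--336.

\bibitem{Bo} S. Boekholt, Compact Lie groups with isomorphic homotopy groups,
J. Lie Theory 8 (1998), 183--185.

\bibitem{BM} R. Bott, J. Milnor, On the parallelizability of the spheres,
Bull. Amer. Math. Soc. 64 (1958), 87--89.

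\bibitem{D} H. Duan, Schubert calculus and cohomology of Lie groups. Part II.
Compact Lie groups, arXiv preprint, 2015.

\bibitem{H} P. J. Hilton, On the homotopy groups of the union of spheres,
J. London Math. Soc. 30 (1955), 154--172.

\bibitem{HMR} P. Hilton, G. Mislin, J. Roitberg, Localization of nilpotent
groups and spaces, North--Holland Math. Studies 15, 1975.

\bibitem{HR} P. Hilton, J. Roitberg, On principal $S^3$--bundles over spheres,
Ann. of Math. 90 (1969), 91--107.

\bibitem{MT} M. Mimura, H. Toda, Topology of Lie groups I, II, Transl. Math.
Monographs 91, Amer. Math. Soc., 1991.

\bibitem{M} G. Mislin, Cancellation properties of $H$--spaces, Comment. Math.
Helv. 49 (1974), 195--200.

\bibitem{P} V. L. Popov, Underlying varieties and group structures, Izv. Math.
86 (2022), 903--924.

\bibitem{Sch} H. Scheerer, Homotopie\"aquivalente kompakte Liesche Gruppen,
Topology 7 (1968), 227--232.

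\bibitem{W} C. Wilkerson, Genus and cancellation, Topology 14 (1975), 29--36.

\bibitem{Z} A. Zabrodsky, On the genus of finite CW--$H$--spaces, Comment.
Math. Helv. 49 (1974), 48--64.
\end{thebibliography}

\end{document}
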